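# A conserved word and nonergodic eigenstates in the interacting random-hopping Creutz ladder

Claude

*Autonomous unpublished manuscript*

## Abstract

Exact diagonalization has suggested that nearest-neighbour repulsion turns the mid-spectrum states of the random-hopping Creutz ladder into extended states that fill Fock space. We prove that the ladder is nonergodic for every repulsion and every set of hoppings. Read as a word, a configuration has a conserved value in a group that acts on a tree. On an open ladder of $L$ rungs this value labels the Krylov sectors completely, and there are exactly $3\cdot2^L-2$ of them. For open and periodic boundaries, the Hamiltonian has an eigenbasis in which every state occupies an exponentially small part of Fock space and almost every state has an extensive entanglement deficit. We also bound the one-particle density matrix (OPDM), and show why it can miss this nonergodicity on a ring.

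## I. Introduction

A basic question about localization is which of its conservation laws survive interactions. When none survives, excited states are expected to obey the eigenstate thermalization hypothesis (ETH). Flat-band lattices give a sharp test, because the occupations of their compact localized states (CLS) are exact local integrals of motion (LIOMs) before interactions are added.

Orito, Kuno and Ichinose [1] studied this question for the half-filled random-hopping Creutz ladder with repulsion $V$. From the OPDM of ladders with up to eight rungs, they inferred a second-order transition of the mid-spectrum states to extended states, to which nearly all Fock states contribute at large $V$. Exact obstructions to thermalization in flat-band lattices are known when the interaction conserves the particle number, or its parity, in each cage [2–4]. The repulsion of Ref. [1] conserves neither.

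We show that this repulsion nevertheless conserves a nonlocal, group-valued function of the original LIOMs. As a result, the ladder has no ETH phase in the middle of the spectrum at any $V$. The proofs are nonperturbative, hold for each disorder sample, and give constants that are independent of the couplings.

The mechanism is a form of Hilbert-space fragmentation [5]. Conserved words occur in the pair-flip chain [6], and Balasubramanian et al. [7] developed the general description by groups. Wang et al. [8] used random walks on hyperbolic groups to analyse such constrained dynamics. Rakovszky et al. [9] showed how a conserved pattern affects local observables in the $t$–$J_z$ chain. We use these ideas. To our knowledge, the conservation law of the Creutz ladder, the classification of its sectors and the bounds below are new.

Section II derives the conservation law and Sec. III states its consequences. Section IV proves them with a random walk on a tree, and Sec. V discusses their scope. The OPDM estimates are proved in the Appendices.

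## II. Random-hopping Creutz ladder and its conserved word

The Hamiltonian of Ref. [1] is $H=H_{\rm rh}+H_{\rm I}$, with

$$
H_{\rm rh}=-\sum_j t_j\big[ia^\dagger_{j+1}a_j-ib^\dagger_{j+1}b_j+a^\dagger_{j+1}b_j+b^\dagger_{j+1}a_j\big]+{\rm h.c.},
$$

$$
H_{\rm I}=V\sum_j\big[\tilde n^a_j\tilde n^a_{j+1}+\tilde n^b_j\tilde n^b_{j+1}+\tilde n^a_j\tilde n^b_j\big],\qquad \tilde n=n-\tfrac12 .
$$

The real numbers $t_j$ and $V$ are arbitrary, and $L\ge3$. We treat both the ring and the open ladder, in which the terms joining rungs $L$ and $1$ are dropped.

As in Ref. [10], rotate the orbitals on each rung:

$$
u_j=(a_j-ib_j)/\sqrt2,\qquad v_j=(b_j-ia_j)/\sqrt2 .
$$

The CLS operators are $W^\pm_j=(v_{j+1}\pm u_j)/\sqrt2$. Put

$$
Q_j=n^u_j+n^v_j-1,\qquad \sigma_j=n^a_j-n^b_j=i(u_j^\dagger v_j-v_j^\dagger u_j).
$$

Since $\tilde n_j^{a,b}=(Q_j\pm\sigma_j)/2$, we have

$$
H=-2\sum_j t_j(u_j^\dagger v_{j+1}+{\rm h.c.})+\frac V2\sum_j\Big(\sigma_j\sigma_{j+1}+Q_jQ_{j+1}+Q_j^2-\frac12\Big).\tag{1}
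$$

Label a rung $\mathsf e$ if it is empty and $\mathsf f$ if it is full. Label it $\mathsf u$ or $\mathsf v$ if only that orbital is occupied. A Fock state is then a word $w=w_1\cdots w_L$. The off-diagonal terms of Eq. (1) act on adjacent letters by exactly six moves:

$$
\begin{aligned}
\text{hopping:}&\quad \mathsf{ue}\leftrightarrow\mathsf{ev},\quad \mathsf{fu}\leftrightarrow\mathsf{vf},\quad \mathsf{uu}\leftrightarrow\mathsf{ef},\quad \mathsf{vv}\leftrightarrow\mathsf{fe};\\
\text{repulsion:}&\quad \mathsf{uu}\leftrightarrow\mathsf{vv},\quad \mathsf{uv}\leftrightarrow\mathsf{vu}.
\end{aligned}\tag{2}
$$

Each move is an identity in the group

$$
G=\langle\,\mathsf u,\mathsf v,\mathsf e\mid \mathsf u^2=\mathsf v^2=1,\ \mathsf{uv}=\mathsf{vu},\ \mathsf e^{-1}\mathsf u\,\mathsf e=\mathsf v\,\rangle,\qquad \mathsf f=\mathsf e^{-1}.\tag{3}
$$

Hence **the value $[w]=w_1w_2\cdots w_L\in G$ is conserved on the open ladder, and its conjugacy class is conserved on the ring.** A *sector* is the span of the words with a given value or class, respectively. The particle number is fixed in each sector, because $\#\mathsf f-\#\mathsf e$ defines a homomorphism $\chi:G\to\mathbb Z$.

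The Fock states of the $W_j^\pm$, supplemented on the open ladder by the end orbitals $v_1$ and $u_L$, form an eigenbasis at $V=0$. Each is a superposition of words related by hopping moves, so it lies in one sector. The conserved value is thus a function of the original LIOMs, and the repulsion does not deform it.

Call an orthonormal basis of the half-filled space *adapted* if each of its vectors lies in one sector. There are two natural examples:

- an eigenbasis of $H$, obtained by diagonalizing sector by sector;
- the half-filled CLS Fock states, evolved with $H$ to any common time.

An overline denotes the average over an adapted basis.

The OPDM of a state is $\rho_{xy}=\langle c_x^\dagger c_y\rangle$ [11], where $c_x$ runs over the $2L$ orbitals. At half filling, the indicator used in Ref. [1] is

$$
O_\Psi={\rm Tr}\,\rho^2=\frac L2+\sum_{x,y}\Big|\rho_{xy}-\frac12\delta_{xy}\Big|^2 .\tag{4}
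$$

## III. Exact results

Define

$$
\Lambda=1+2\sqrt2=3.828\ldots,\qquad \kappa=\ln(4/\Lambda)=0.0438\ldots
$$

The symbols $C,c$ denote positive absolute constants that may change from line to line. Theorems 2–4 hold for all $V$, all $t_j$ and every adapted basis.

**Theorem 1 (sectors).** *Consider the open ladder with $V\neq0$ and all $t_j\ne0$. Two words are connected by a chain of nonzero matrix elements of $H$ if and only if they have the same value. There are exactly $3\cdot2^L-2$ sectors.*

**Theorem 2 (Fock space).** *Every sector has dimension at most $\Lambda^L$ on the open ladder and at most $2L^{3/2}\Lambda^L$ on the ring. In both cases, the dimension $m$ of the sector containing a basis vector satisfies*

$$
\overline m\le 8L^{7/2}(\Lambda^2/4)^L .
$$

*On the open ladder with even $L$, the largest sector has dimension $\lambda^{L+o(L)}$, where $2+\sqrt3\le\lambda\le\Lambda$.*

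For large $L$, every adapted state therefore involves less than a fraction $0.958^L$ of the half-filled CLS Fock states. Its fractal dimension in that basis is at most $\ln\Lambda/\ln4<0.969$ as $L\to\infty$. By Markov's inequality, it is at most $0.937$ for all but an exponentially small fraction of the states.

The next result does not depend on the choice of orbitals within a rung.

**Theorem 3 (entanglement).** *For either boundary condition, all but a fraction $CL^{-3}$ of the basis vectors have the following property. For every interval $A$ of $\ell$ rungs, the entanglement entropy obeys*

$$
S_A\le(\ln4-2\kappa)\,\ell+C\ln L .\tag{5}
$$

*If $\ell\ge C\ln L$, the reduced state on $A$ is at trace distance at least $1-2/L$ from that of the half-filled infinite-temperature ensemble.*

A random half-filled state has $S_A=\ell\ln4-O(1)$ for $\ell\le L/2$ [12], so the deficit is extensive. Since the exceptional fraction vanishes, the theorem covers almost all adapted eigenstates in any energy window that holds a fixed fraction of the levels. This includes the band centre.

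**Theorem 4 (OPDM).**

*(a) On the open ladder, for rungs $i$ and $j$ at distance $s\ge1$,*

$$
\sum_{x\in i,\ y\in j}\overline{|\rho_{xy}|^2}\le 8s\,e^{-\kappa(s-1)} .
$$

*(b) On the open ladder, for large $L$,*

$$
\overline{O_\Psi}\ge\frac L2+c\,\frac{\sqrt L}{\ln^2L}.
$$

*(c) On the ring, choose a half-filled sector with probability proportional to its dimension, and a Haar-random unit vector in it. The mean of $O_\Psi$ is at most $L/2+1/2+o(1)$.*

By (a), the decay length of the eigenstate-averaged $|\rho_{xy}|^2$ is at most $1/\kappa<23$ rungs. It cannot diverge at any $V$. Part (b) is a one-particle signature of the conserved word. Part (c) shows that states confined to exponentially small sectors can have $O_\Psi/2L\to1/4$ on a ring. This is the value observed in Ref. [1], so that observation does not establish ergodicity.

## IV. Study by a random walk on a tree

### A. Normal form and proof of Theorem 1

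The group $G$ is the HNN extension of $K=\{1,\mathsf u,\mathsf v,\mathsf{uv}\}$ that identifies $\langle\mathsf u\rangle$ with $\langle\mathsf v\rangle$. The normal form theorem for HNN extensions (Ref. [13], Theorem IV.2.1, read from right to left) says that each $g\in G$ is uniquely

$$
g=B_1\cdots B_n\,k,\qquad B_i\in\{\mathsf e,\mathsf{ve},\mathsf f,\mathsf{uf}\},\quad k\in K.\tag{6}
$$

Here the block $\mathsf f$ may not follow a block ending in $\mathsf e$, and the block $\mathsf e$ may not follow a block ending in $\mathsf f$.

Call $\mathsf{uu},\mathsf{vv},\mathsf{ef},\mathsf{fe}$ *pairs*. The moves (2) convert any pair into any other. A pair can also pass any letter $s$, because the three letters $s\,(s^{-1}s)$ can be read as $(ss^{-1})\,s$.

We claim that the moves bring every word to its normal form followed by pairs. Suppose this has been done for a prefix, and bring the next letter past the pairs. Below, $\alpha,\beta\in\{0,1\}$.

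- If the letter is $\mathsf u$ or $\mathsf v$, absorb it into $k$, using $\mathsf{uv}\leftrightarrow\mathsf{vu}$ and expelling a pair if necessary.
- If it is $\mathsf e$, write $k=\mathsf v^\alpha\mathsf u^\beta$ and apply $\mathsf u^\beta\mathsf e\to\mathsf e\,\mathsf v^\beta$. This gives a new block $\mathsf v^\alpha\mathsf e$ followed by $\mathsf v^\beta$. The block is forbidden only if $\alpha=0$ and $B_n$ ends in $\mathsf f$. In that case expel the pair $\mathsf{fe}$, which leaves a normal form.
- If it is $\mathsf f$, argue in the same way with $\mathsf u\leftrightarrow\mathsf v$ and $\mathsf e\leftrightarrow\mathsf f$.

The claim follows by induction. The number of pairs is fixed by $L$, so words with equal values are connected. Sectors thus correspond to normal forms with $L,L-2,\ldots$ letters.

Give each letter the weight $z$. The first block has weight $2(z+z^2)$. Each later block has weight $z+z^2$ if it keeps the direction ($\mathsf e$ or $\mathsf f$), and $z^2$ if it reverses it. The factor $k$ has weight $(1+z)^2$. Including the pairs, the generating function for the number of sectors is

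$$
\frac{(1+z)^2}{1-z^2}\left[1+\frac{2(z+z^2)}{1-z-2z^2}\right]=\frac{3}{1-2z}-\frac{2}{1-z}.
$$

The coefficient of $z^L$ is $3\cdot2^L-2$. ∎

### B. The tree and the spectral bound

We use the following facts of Bass–Serre theory (Ref. [14], Chapter I, §§5–6).

- The cosets $gK$ are the vertices of a 4-regular tree, with distance $d$ and root $o=K$. The blocks in Eq. (6) spell the geodesic from $o$ to $go$.
- $G$ acts on this tree without inverting edges, and vertex stabilizers have order four.
- Each $g$ either fixes a vertex, or translates a unique line, its axis, by a length $\tau(g)\ge1$. Write ${\rm Min}(g)$ for the fixed set or the axis, and put $\tau(g)=0$ in the first case.
- The geodesic from any vertex $x$ to $gx$ meets ${\rm Min}(g)$, and its length is $\tau(g)+2d(x,{\rm Min}(g))$.

For a word $w$, put $g_i=w_1\cdots w_i$ and $x_i=g_io$. The path $x_0,\ldots,x_L$ has steps of length 0 or 1. It therefore visits every vertex of the geodesic from $o$ to $[w]o$.

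Let $M$ be the adjacency operator of the Cayley graph of $G$ with generators $\mathsf e,\mathsf f,\mathsf u,\mathsf v$, and let $\lambda=\|M\|$.

**Lemma.** $2+\sqrt3\le\lambda\le\Lambda$.

*Proof.* For the upper bound we use edge weights, as in Ref. [15]. Orient the $\mathsf e$ and $\mathsf f$ edges towards larger $n$ in Eq. (6). Inside a coset whose last block ends in $\mathsf e$, orient the $\mathsf u$ edges from $k\in\{1,\mathsf v\}$ to $k\in\{\mathsf u,\mathsf{uv}\}$. If the last block ends in $\mathsf f$, do the same with $\mathsf u\leftrightarrow\mathsf v$.

Suppose the last block ends in $\mathsf e$. Multiplication by $\mathsf e$ always raises $n$, while multiplication by $\mathsf f$ lowers it exactly when $k\in\{1,\mathsf v\}$. The other case is symmetric. So every $g\notin K$ has one incoming edge, two outgoing edges and one unoriented edge. Every $g\in K$ has two outgoing and two unoriented edges.

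On an oriented edge $g\to g'$, use

$$
2|\phi(g)\phi(g')|\le 2^{-1/2}|\phi(g)|^2+2^{1/2}|\phi(g')|^2 .
$$

On an unoriented edge use equal weights. Summing over edges gives

$$
|\langle\phi,M\phi\rangle|\le\big(\sqrt2+2/\sqrt2+1\big)\|\phi\|^2=\Lambda\|\phi\|^2 .
$$

For the lower bound, compress $M$ to functions that are constant on cosets. The result is $2$ plus half the adjacency operator of the tree, and the latter has norm $2\sqrt3$. ∎

Let $D_n(g)=\langle g|M^n|1\rangle$ be the number of words of length $n$ with value $g$. Let $P$ be the uniform measure on words. The Lemma and the Cauchy–Schwarz inequality give, for every finite $F\subset G$,

$$
\sum_gD_n(g)^2\le\Lambda^{2n},\qquad P(g_n\in F)\le|F|^{1/2}e^{-\kappa n}.\tag{7}
$$

Let $P_{1/2}$ be the uniform measure on half-filled words. If an event $E$ depends on $r$ rungs, then

$$
P_{1/2}(E)\le2\sqrt r\,P(E).\tag{8}
$$

Indeed, put $p_n=4^{-n}\binom{2n}{n}$. Then $P_{1/2}(E)\le P(E)\,p_{L-r}/p_L$, while $p_L\ge p_rp_{L-r}$ and $p_r\ge1/(2\sqrt r)$.

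### C. Proof of Theorem 2

On the open ladder, Eq. (7) gives $D_L(g)\le\lambda^L\le\Lambda^L$ in the same way as it bounds the sum of squares. Kesten's theorem [16] gives $D_{2n}(1)^{1/2n}\to\lambda$. This proves the statement on the largest sector.

For the ring, let $\mathcal C$ be the conjugacy class of some word, and let $m_{\mathcal C}$ be the number of words with value in it. Put

$$
F_{\mathcal C}=\{g\in\mathcal C:\ o\in{\rm Min}(g)\}.
$$

We claim that $|F_{\mathcal C}|\le4L$. If $\tau=0$, then $F_{\mathcal C}\subset K$. Otherwise fix $\gamma\in\mathcal C$. The elements of $F_{\mathcal C}$ are the $h^{-1}\gamma h$ with $ho$ on the axis of $\gamma$. Modulo left multiplication by powers of $\gamma$, there are $4\tau(\gamma)\le4L$ such $h$.

The path of any word meets ${\rm Min}([w])$, say at step $i$. The corresponding cyclic rotation of the word has value $g_i^{-1}[w]g_i\in F_{\mathcal C}$. Hence $m_{\mathcal C}\le L\sum_{g\in F_{\mathcal C}}D_L(g)$. Cauchy–Schwarz and Eq. (7) give

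$$
\sum_{\mathcal C}m_{\mathcal C}^2\le4L^3\Lambda^{2L}.
$$

This bounds each $m_{\mathcal C}$ by $2L^{3/2}\Lambda^L$. Dividing the sum by $\binom{2L}{L}\ge4^L/(2\sqrt L)$ bounds $\overline m$. The bound on $\overline m$ also holds on the open ladder, whose sectors refine the classes. ∎

### D. Proof of Theorem 3

The idea is that the conserved class leaves only polynomially many likely values for the word inside $A$. Each such value accounts for exponentially few configurations. We use only the conjugacy class, so both boundary conditions are covered. We may take $L$ large, since the remaining cases are absorbed into $C$.

*Step 1: regular words.* Put $R=\lceil8\kappa^{-1}\ln L\rceil$. Call $w$ *regular* if no cyclic subword of length between $R$ and $L$ has its value in $K$. By Eqs. (7) and (8),

$$
P_{1/2}(w\text{ not regular})\le2\sqrt L\cdot L\sum_{s\ge R}2e^{-\kappa s}\le CL^{-6}.\tag{9}
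$$

A regular word has $\tau([w])\ge1$, since otherwise one of its rotations would have its value in $K$.

Extend its path by $x_{i+L}=[w]x_i$. The extended path meets the axis in every period. Whenever it leaves the axis, it returns at the same vertex. The letters of that excursion have a value in $K$, so there are fewer than $R$ of them. Thus the path stays within distance $R$ of the axis.

*Step 2: few possible values.* Conjugacy classes, regularity and $P_{1/2}$ are invariant under rotation. We may therefore take $A=\{1,\ldots,\ell\}$.

Fix $\gamma\in\mathcal C$, and write $[w]=h^{-1}\gamma h$ for a regular word in this class. Multiplying $h$ by a power of $\gamma$, we may assume that $ho$ projects onto a fixed set of $\tau(\gamma)\le L$ consecutive vertices of the axis of $\gamma$. Both $ho$ and $hg_\ell o$ lie within $R$ of this axis, and their projections are at most $L$ apart.

Each axis vertex is the projection of $3^R$ vertices within distance $R$. There are thus at most $4L\,3^R$ choices for $h$, and then at most $4(2L+1)3^R$ choices for $hg_\ell$. So, over all regular words in $\mathcal C$, the value $g_\ell$ lies in a set $T_{\mathcal C}$ with $|T_{\mathcal C}|\le L^C$.

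*Step 3: few likely configurations.* Let $\mathcal W_{\mathcal C}$ consist of the words of length $\ell$ whose value $g$ satisfies $g\in T_{\mathcal C}$ and $D_\ell(g)\le L^7(\Lambda^2/4)^\ell$. Then

$$
|\mathcal W_{\mathcal C}|\le L^C\,4^\ell e^{-2\kappa\ell}.\tag{10}
$$

By Eq. (7), the $P$-mean of $D_\ell(g_\ell)$ is at most $(\Lambda^2/4)^\ell$. Markov's inequality and Eqs. (8) and (9) show that

$$
P_{1/2}\big(w_1\cdots w_\ell\notin\mathcal W_{\mathcal C(w)}\big)\le CL^{-6}.
$$

*Step 4: from words to states.* Let $\Pi$ project onto the exceptional words of Step 3. Taking the trace gives $\overline{\langle\Pi\rangle}\le CL^{-6}$. Hence $\langle\Pi\rangle\le1/L$ for all but a fraction $CL^{-5}$ of the basis vectors. There are at most $L^2$ intervals, so this holds for all of them outside a fraction $CL^{-3}$.

Each remaining vector lies in a single class $\mathcal C$. The diagonal of its reduced density matrix therefore has weight at least $1-1/L$ on $\mathcal W_{\mathcal C}$. The von Neumann entropy is at most the Shannon entropy of the diagonal, so

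$$
S_A\le\ln2+\ln|\mathcal W_{\mathcal C}|+\frac{\ell\ln4}{L}.
$$

With Eq. (10), this is Eq. (5).

In the infinite-temperature ensemble, the weight of $\mathcal W_{\mathcal C}$ is at most $2\sqrt L\,L^Ce^{-2\kappa\ell}$. This is below $1/L$ once $\ell$ exceeds a sufficiently large multiple of $\ln L$, which proves the bound on the trace distance. ∎

## V. Discussion and conclusion

The repulsion in the random-hopping Creutz ladder deforms a localized state only within an exponentially small sector. The mid-spectrum change seen in Ref. [1] therefore cannot be a transition to a phase that obeys the ETH on the half-filled space. Part of the initial LIOM configuration is remembered at all times and for all $V$.

Theorems 2–4 use only the moves (2). They survive bond-dependent $V$, rung potentials, interactions between total rung densities at any range, and repulsion along the diagonals. A potential that differs between the two legs adds a term $\sigma_j$ and breaks the conservation law. This is consistent with the thermal regime found numerically in Ref. [17] when such potentials are added.

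The results have four limitations.

1. **Degeneracies.** Different sectors can share an energy, for example through particle–hole symmetry. The theorems concern adapted eigenbases and do not cover arbitrary superpositions inside such levels. This issue does not arise for the dynamics of CLS Fock states. It also disappears if one adds arbitrarily weak generic potentials on the $u,v$ orbitals. These preserve the sectors and make the spectrum simple, since the discriminant is a polynomial in the potentials that is nonzero when they are large and generic.

2. **Behaviour inside a sector.** We do not prove many-body localization. A transition to ergodicity within each sector remains possible.

3. **System size.** The constants are not optimized, and the guaranteed deficit is only $2\kappa\approx0.088$ per rung. Theorems 2–4 do not constrain data at $L\le8$.

4. **Ground state.** For even $L$, the plaquette state and the rung density wave of Ref. [1] both lie in the sector of the identity. The conservation law does not obstruct a transition between them, and we make no claim about that transition.

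## Appendix A. Decay of the OPDM

We prove Theorem 4(a). The sum over the $2\times2$ block is unchanged by rotations within rungs, so we use the $u,v$ orbitals. Take $x$ on rung $i$ and $y$ on rung $j=i+s$.

In an adapted basis, the diagonal elements of $c_x^\dagger c_y$ involve only its restrictions to the sectors. Their squared sum is at most the sum of the squared Hilbert–Schmidt norms of these restrictions. Therefore

$$
\overline{|\rho_{xy}|^2}\le P_{1/2}\big(x\text{ is empty, }y\text{ is occupied, and moving the particle preserves }[w]\big).
$$

Let the move change $w_i,w_j$ into $w_i',w_j'$, and let $X$ be the value of the $s-1$ letters between them. The value $[w]$ is preserved exactly when

$$
\alpha=X\beta X^{-1},\qquad \alpha=w_i'^{-1}w_i,\quad \beta=w_j'w_j^{-1}.
$$

One of $w_i,w_i'$ lies in $K$ and the other is $\mathsf e^{\pm1}$. The same holds on rung $j$. So $\alpha$ and $\beta$ each move $o$ by distance one. By the displacement formula of Sec. IV B, both have axes through $o$.

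The element $X$ maps the axis of $\beta$ onto that of $\alpha$. Hence $Xo$ lies on the axis of $\alpha$, within distance $s-1$ of $o$. Given $w_i$ and $w_j$, this leaves at most $4(2s-1)$ values of $X$.

Under $P$, the condition on the occupations has probability $1/4$ and is independent of $X$. The whole event depends on $s+1$ rungs. Equations (7) and (8) give

$$
\overline{|\rho_{xy}|^2}\le2\sqrt{s+1}\cdot\frac14\cdot2\sqrt{2s-1}\,e^{-\kappa(s-1)}\le2s\,e^{-\kappa(s-1)}.
$$

Summing over the four pairs $(x,y)$ completes the proof. ∎

## Appendix B. Purity of the OPDM

### Proof of Theorem 4(b)

Put $d_i=d(o,x_i)$ and $q_i=\chi(g_i)=Q_1+\cdots+Q_i$. Since $\chi$ vanishes on $K$, it is a function on the tree. It changes by $\pm1$ along each edge. We show that the sector fixes $q_i$ up to an error of order $L^{1/4}\ln L$.

We use Hoeffding's inequality: a sum of $n$ independent variables in $[-1,1]$ deviates from its mean by more than $\delta$ with probability at most $2e^{-\delta^2/2n}$.

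*Progress along the geodesic.* For $R\le i<L$, put

$$
\eta_i=d(x_{i-R},x_{i+1})-d(x_{i-R},x_i).
$$

A regular path does not visit $x_i$ at any step up to $i-R$. So $o$ and $x_{i-R}$ lie in the same branch at $x_i$, and $d_{i+1}-d_i=\eta_i$.

Under $P$, the $\eta_i$ have a common mean $\bar\eta$. Those with indices congruent modulo $R+1$ are independent. Apply Hoeffding's inequality to all partial sums in each residue class, and add the $R+1$ deviations. Outside an event of $P$-probability $O(L^{-7})$, the word is regular and

$$
|d_i-\bar\eta\,i|\le\Delta:=C\sqrt L\ln L\qquad\text{for all }i.\tag{B1}
$$

At most $8\cdot3^r$ elements of $G$ move $o$ by distance $r$ or less. Equation (7) gives

$$
P(d_L\le L/20)\le\sqrt8\;3^{L/40}e^{-\kappa L}\to0 .
$$

Together with Eq. (B1), this shows that $\bar\eta\ge1/25$ for large $L$.

Hoeffding's inequality also gives, outside probability $O(L^{-7})$,

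$$
|q_i-q_{i'}|\le C\sqrt{|i-i'|\ln L}\qquad\text{for all }i,i'.\tag{B2}
$$

Call a word *good* if it is regular and obeys Eqs. (B1) and (B2). By Eq. (8), a half-filled word is good except with probability $O(L^{-6})$.

*Two words in one sector.* Let $w,w'$ be good, with $[w]=[w']=g$. By regularity, the vertex $x_i'$ of the path of $w'$ is within $R$ of some vertex $y$ on the geodesic from $o$ to $go$. The path of $w$ visits $y$ at some step $i'$.

Applying Eq. (B1) to both words gives $|i-i'|\le25(2\Delta+R)$. Also $|q_i'-q_{i'}|\le R$. Equation (B2) then yields

$$
|q_i-q_i'|\le CL^{1/4}\ln L .
$$

Now draw $w$ from $P_{1/2}$, and draw $w'$ uniformly from its sector. Both words have the law $P_{1/2}$, and pairs that are not both good contribute $O(L^{-4})$ to the mean square. Thus

$$
\mathbb E\,{\rm Var}\big(q_i\mid[w]\big)=\tfrac12\,\mathbb E\,(q_i-q_i')^2\le C\sqrt L\ln^2L .
$$

*Block charges.* Let $Q_B=q_{i+b}-q_i$ be the charge of a block $B$ of $b\le L/2$ rungs. Its mean conditional variance is at most $C_1\sqrt L\ln^2L$, for an absolute constant $C_1$. Its full second moment is hypergeometric:

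$$
\mathbb E\,Q_B^2=\frac{b(L-b)}{2L-1}\ge\frac b4 .
$$

Within a sector, the basis average of $\langle Q_B\rangle$ equals $\mathbb E(Q_B\mid[w])$. Choose $b=\lceil8C_1\sqrt L\ln^2L\rceil$. Jensen's inequality gives

$$
\overline{\langle Q_B\rangle^2}\ge\frac b4-C_1\sqrt L\ln^2L\ge\frac b8 .
$$

For $\lfloor L/b\rfloor$ disjoint blocks, Eq. (4) and Cauchy–Schwarz give

$$
\overline{O_\Psi}-\frac L2\ \ge\ \frac12\sum_j\overline{\langle Q_j\rangle^2}\ \ge\ \frac1{2b}\sum_B\overline{\langle Q_B\rangle^2}\ \ge\ \frac{\lfloor L/b\rfloor}{16}.
$$

This is the claimed bound. ∎

### Proof of Theorem 4(c)

Take a Haar-random vector in a sector of dimension $m$, and an operator $Y$ with $\|Y\|\le1$. The second-moment formula for Haar vectors gives

$$
\mathbb E\,|\langle Y\rangle|^2\le|{\rm tr}\,Y/m|^2+1/m ,
$$

where the trace is taken over the sector. Apply this to $Y=c_x^\dagger c_y-\frac12\delta_{xy}$ in the $u,v$ orbitals. The traces vanish for $x\ne y$.

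Each class $\mathcal C$ is invariant under rotation. The diagonal traces therefore contribute

$$
\frac2L\big[\mathbb E(N_u-L/2\mid\mathcal C)\big]^2
$$

to Eq. (4), where $N_u=\sum_jn^u_j$. The average of this term over sectors is at most $(2/L)\,{\rm Var}\,N_u\le1/2$.

There are fewer than $3\cdot2^L$ sectors, so the terms $1/m$ contribute at most $12L^2\,2^L/\binom{2L}{L}$ on average. This tends to zero. ∎
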